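\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=155mm]{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}
\newcommand{\BAut}{\mathbf{Aut}}
\newcommand{\BPGO}{\mathbf{PGO}}
\newcommand{\BSpin}{\mathbf{Spin}}
\newcommand{\BOrth}{\mathbf{O}}
\newcommand{\pgo}{\mathfrak{pgo}}
\newcommand{\aqp}{\mathfrak{A}}
\newcommand{\Clqp}{\mathfrak{C}}
\newcommand{\strf}{\mathfrak{f}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\iso}{\xrightarrow{\sim}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

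\begin{document}

\title{The Trilinear Form of a Trialitarian Triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to each trialitarian triple, over a field of any
characteristic, a trilinear form on its three algebras of degree~$8$.
The isomorphism that defines the triple can be read off from this form,
and permuting the arguments of the form permutes the algebras. This
gives a short proof of the theorem of Barry and Tignol on derived
trialitarian triples, together with closed formulas for the derived
triples and for the trialitarian isomorphisms of adjoint and spin groups.
\end{abstract}

\maketitle

\section*{Introduction}

A trialitarian triple over a field $F$ is made of three central simple
algebras with quadratic pair $\aqp_i=(A_i,\sigma_i,\strf_i)$ of
degree~$8$ and an isomorphism from the Clifford algebra of $\aqp_1$ onto
$\aqp_2\times\aqp_3$. The notion goes back to \cite[\S42.A]{BoI} in
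characteristic different from~$2$. It became available in
characteristic~$2$ when Dolphin and Qu\'eguiner-Mathieu \cite{DQM} gave
a rational definition of the canonical quadratic pair on a Clifford
algebra. Although the definition singles out $\aqp_1$, the Clifford
algebra of each $\aqp_i$ is isomorphic to the product of the other two
algebras. This is proved in \cite[(42.3)]{BoI} and \cite[\S4]{DQM} by
letting an outer automorphism of $\BPGO_8^+$, constructed from octonions,
act on Galois cohomology. Ruether \cite{Rue} has extended the result to
schemes, using torsors and Chevalley generators. Barry and Tignol
\cite[Th.~3.14]{BT}\footnote{Numbers in references to \cite{BT} are
  those of the arXiv version of January 2023.}
proved a more precise theorem over fields: the given isomorphism induces
isomorphisms between the three Lie algebras $\pgo(\aqp_i)$, and these lift
to the Clifford algebras of $\aqp_2$ and $\aqp_3$. The lifts define a
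shift operator $\partial$ of period~$3$ on trialitarian triples, and
from it one obtains canonical isomorphisms between the groups
$\BPGO^+(\aqp_i)$ and between the groups $\BSpin(\aqp_i)$.

Our purpose is to give a short proof of that theorem and of these
isomorphisms, in the same generality. The proof rests on two
observations. The first concerns triples of split algebras. Such a triple
yields a trilinear form $t$ on three quadratic spaces, so that a vector
in any one space acts on the sum of the other two. The Clifford relations
for these three actions amount to six identities. Two of them hold
because the given map is an algebra homomorphism, two more express that
it preserves the semitraces, and the last two follow because a left
inverse of a square matrix is a right inverse; see
Proposition~\ref{prop:split}.

The second observation is that $t\otimes t$, unlike $t$, does not require
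the algebras to be split. It is a trilinear form $T$ on
$A_1\times A_2\times A_3$, for which we give a formula over $F$. All six
homomorphisms $\varphi_{ij}\colon C(\aqp_i)\to A_j$ are then determined by
\[
  \Trd\bigl(\varphi_{ij}(c(a_i))\,\sigma_j(a_j)\bigr)=T(a_i,a_j,1)
  \qquad\text{for $a_i\in A_i$, $a_j\in A_j$},
\]
where $c\colon A_i\to C(\aqp_i)$ is the canonical map; see
Theorem~\ref{thm:perm}. Thus $\partial$ just rotates the arguments of $T$.
The adjoint and spin groups turn out to be stabilizers of $T$, and the
theorem of Barry and Tignol follows by differentiation
(Theorem~\ref{thm:main}). The argument needs no cohomology, octonions or
root data. It also dispenses with the extended Clifford Lie algebras, the
smoothness arguments and the Galois descent of \cite{BT}, and it never
distinguishes characteristic~$2$. Its only prerequisites are the
definitions and standard facts listed in \S\ref{subsec:pairs} and
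\S\ref{subsec:groups}.

Several ingredients are borrowed. The form $t$ and the commutative
product it defines are classical, see Chevalley \cite[Ch.~IV]{Ch} and
Baez \cite[\S2.4]{Baez}, and so is the link between compositions and
Clifford modules \cite{KPS}. Section~\ref{sec:trialities} is a
condensed form of \cite[Prop.~2.3, Prop.~2.9, Th.~3.2]{BT}, and the idea
of shifting a \emph{composition} by rotating tensor factors comes from
\cite[\S2.1]{BT}. The passage from a tensor on a vector space to a tensor
on its endomorphism algebra, which survives twisting, has a precedent in
Garibaldi's work on type $\mathsf{E}_7$ \cite{Gar}. The description of
spin groups in \S\ref{subsec:triso} is a twisted version of the one by
related triples in \cite[\S3.6]{SpV}. To our knowledge, the form $T$ and
the formula for $\partial$ are new.

\tableofcontents

\section{Clifford algebras and their homomorphisms}
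\label{sec:Clifford}

After fixing notation, we define a rational version of the product
$x\xi x'$ in a Clifford algebra, and we recall what it means to lift a
homomorphism of Lie algebras. In the whole paper $F$ is an arbitrary
field, $R$ stands for an arbitrary commutative $F$-algebra, and a
subscript $R$ indicates scalar extension. Quadratic forms have
nonsingular polar forms.

\subsection{Quadratic pairs and Clifford algebras}
\label{subsec:pairs}

Let $\aqp=(A,\sigma,\strf)$ be a central simple $F$-algebra of degree~$8$
with quadratic pair \cite[\S5.B]{BoI}. Thus $\sigma$ is an involution
and the semitrace $\strf$ is a linear form on the space $\Sym(\sigma)$ of
symmetric elements. We equip $A$ with the nonsingular symmetric bilinear
form
\[
  \langle a,a'\rangle=\Trd\bigl(a\,\sigma(a')\bigr).
\]

Let $(V,q)$ be a quadratic space of dimension~$8$ with polar form $b$.
We identify $x\otimes x'\in V\otimes V$ with the operator
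$v\mapsto b(x',v)x$, so that $a\circ(x\otimes x')=a(x)\otimes x'$ for
$a\in\End V$. The algebra with quadratic pair
$\Ad(q)=(\End V,\sigma,\strf)$ satisfies
\[
  \sigma(x\otimes x')=x'\otimes x,\qquad
  \Trd(x\otimes x')=b(x,x'),\qquad
  \strf(x\otimes x)=q(x),
\]
and $\Sym(\sigma)$ is spanned by the tensors $x\otimes x$. It follows that
\begin{equation}
  \label{eq:pairing}
  \langle a,\,y\otimes y'\rangle=b\bigl(y,a(y')\bigr)
  \qquad\text{and}\qquad
  \langle x\otimes x',\,y\otimes y'\rangle=b(x,y)\,b(x',y').
\end{equation}
If $A$ is split, then $\aqp=\Ad(q)$ for some $q$, which may be replaced by
any nonzero scalar multiple \cite[(5.11)]{BoI}.

The Clifford algebra $C(q)$ is central simple of degree~$16$. The center
$Z$ of its even part $C_0(q)$ is a quadratic \'etale algebra, and
$x\zeta=\iota(\zeta)x$ for $x\in V$ and $\zeta\in Z$, where $\iota$ is the
nontrivial automorphism of $Z$; see \cite[Ch.~9]{Sch}. Let $\tau$ be the
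involution of $C(q)$ that fixes $V$ pointwise.

The Clifford algebra $C(\aqp)$ of \cite[\S8.B]{BoI} is generated by the
image of a linear map $c\colon A\to C(\aqp)$ and has an involution
$\underline\sigma$ with $\underline\sigma\circ c=c\circ\sigma$. These data
commute with scalar extension, and for $\aqp=\Ad(q)$ they are
\[
  C(\aqp)=C_0(q),\qquad c(x\otimes x')=xx',\qquad
  \underline\sigma=\tau\rvert_{C_0(q)}.
\]
An isomorphism $\gamma\colon\aqp_R\to\widetilde\aqp_R$ induces an
isomorphism $C(\gamma)$ of Clifford algebras such that
$C(\gamma)\circ c=c\circ\gamma$. The canonical semitrace on $C(\aqp)$,
with values in the center, is $\underline\strf(s)=\Trd(c(a)s)$, where
$a\in A$ is any element of reduced trace~$1$
\cite[Prop.~3.1, Def.~3.3]{DQM}. Since such elements span $A$,
\begin{equation}
  \label{eq:canonical}
  \Trd\bigl(c(a)s\bigr)=\Trd(a)\,\underline\strf(s)
  \qquad\text{for all $a\in A$, $s\in\Sym(\underline\sigma)$.}
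\end{equation}
In particular, $C(\gamma)$ preserves the canonical quadratic pairs. Put
$\Clqp(\aqp)=(C(\aqp),\underline\sigma,\underline\strf)$.

\subsection{Adjoint and spin groups}
\label{subsec:groups}

The following group schemes are defined in \cite[\S23]{BoI}. The group
$\BPGO(\aqp)$ is the automorphism group scheme of $\aqp$. Its open
subgroup $\BPGO^+(\aqp)$ consists of those $\gamma$ for which $C(\gamma)$
is the identity on the center. Their common Lie algebra $\pgo(\aqp)$ is an
algebra of inner derivations $\ad_g$ of $A$.

The group $\BSpin(\aqp)$ is a closed subgroup of the unit group of
$C(\aqp)$, and the vector representation $\chi$ maps it to the orthogonal
group of $\aqp$. Both commute with scalar extension, and for
$\aqp=\Ad(q)$ we have
\begin{equation}
  \label{eq:spin}
  \BSpin(\aqp)(R)=\{\xi\in C_0(q)_R\mid \tau(\xi)\xi=1,\
  \xi V_R\xi^{-1}=V_R\},\qquad \chi(\xi)(x)=\xi x\xi^{-1}.
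\end{equation}
Write $\Int(g)$ for conjugation by $g$. The morphism
$\chi'=\Int\circ\chi\colon\BSpin(\aqp)\to\BPGO^+(\aqp)$ satisfies
$C(\chi'(\xi))=\Int(\xi)$, as one sees on the generators $xx'$ in the
split case.

\subsection{The sandwich product}
\label{subsec:sandwich}

For $v$, $w$, $x\in V$ we have $vwx-xvw=b(w,x)v-b(v,x)w$ in $C(q)$. By
linearity,
\begin{equation}
  \label{eq:commutator}
  c(a)x-x\,c(a)=\bigl(a-\sigma(a)\bigr)(x)
  \qquad\text{for $a\in\End V$, $x\in V$.}
\end{equation}

\begin{lemma}
  \label{lem:sandwich}
  There is a unique bilinear map
  $\diamond\colon A\times C(\aqp)\to C(\aqp)$ such that
  \begin{equation}
    \label{eq:recursion}
    a\diamond1=c(a),\qquad
    a\diamond\bigl(c(a')\xi\bigr)=
    c(a')(a\diamond\xi)-\bigl(a'a-\sigma(a')a\bigr)\diamond\xi
  \end{equation}
  for all $a$, $a'\in A$ and $\xi\in C(\aqp)$. It commutes with scalar
  extension and with isomorphisms $\aqp_R\to\widetilde\aqp_R$. If
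  $\aqp=\Ad(q)$, then $(x\otimes x')\diamond\xi=x\xi x'$.
\end{lemma}

\begin{proof}
  The rules \eqref{eq:recursion} determine $a\diamond\xi$ for every
  product $\xi=c(a_1)\cdots c(a_n)$, by induction on $n$. This proves
  uniqueness, also over $R$, and hence the two compatibilities. If
  $\aqp=\Ad(q)$, then \eqref{eq:commutator} shows that
  $(x\otimes x')\diamond\xi=x\xi x'$ satisfies the rules. In general the
  map therefore exists over a splitting field of $A$, and the same
  induction shows that it takes $A\times C(\aqp)$ into $C(\aqp)$.
\end{proof}

\subsection{Induced homomorphisms and lifts}
\label{subsec:lifts}

Let $\aqp'=(A',\sigma',\strf')$ also have degree~$8$. A
\emph{homomorphism} $\varphi\colon\Clqp(\aqp)\to\aqp'$ is an $F$-algebra
homomorphism $C(\aqp)\to A'$ that commutes with the involutions and the
semitraces. For dimension reasons $C(\aqp)$ then has two simple factors,
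and $\varphi$ kills one of them and maps the other isomorphically onto
$A'$. By \eqref{eq:canonical}, the condition on semitraces reads
\begin{equation}
  \label{eq:semitrace}
  \Trd\bigl(\varphi(c(a))\,s\bigr)=\Trd(a)\,\strf'(s)
  \qquad\text{for all $a\in A$, $s\in\Sym(\sigma')$.}
\end{equation}
Two homomorphisms defined on $\Clqp(\aqp)$ have \emph{opposite signs} if
they kill different factors.

For $\gamma\in\BPGO^+(\aqp)(R)$, the automorphism $C(\gamma)$ stabilizes
both factors. Hence there is a unique morphism
$\overline\varphi\colon\BPGO^+(\aqp)\to\BPGO(\aqp')$ such that
\begin{equation}
  \label{eq:phibar}
  \overline\varphi(\gamma)\circ\varphi=\varphi\circ C(\gamma).
\end{equation}
In particular,
\begin{equation}
  \label{eq:inner}
  \overline\varphi(\gamma)=\Int\bigl(\varphi(\xi)\bigr)
  \qquad\text{whenever $C(\gamma)=\Int(\xi)$.}
\end{equation}

\begin{definition}
  \label{def:lift}
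  The differential $\theta\colon\pgo(\aqp)\to\pgo(\aqp')$ of
  $\overline\varphi$ is \emph{induced} by $\varphi$, and $\varphi$ is a
  \emph{lift} of $\theta$. A Lie algebra homomorphism that has a lift is
  \emph{liftable}.
\end{definition}

This is the notion of \cite[Def.~1.20]{BT}. There $\overline\varphi$ is
defined by sending the image $\gamma\in\BPGO^+(\aqp)$ of an element $\xi$
of the extended Clifford group to $\Int(\varphi(\xi))$. Since
$C(\gamma)=\Int(\xi)$ in that situation \cite[\S13.B, \S23.B]{BoI},
the two definitions agree by \eqref{eq:inner}.

The next result is \cite[Th.~1.21]{BT}, and the last identity in the
proof is adapted from there. We need it only to identify our maps with
those of \cite{BT}.

\begin{prop}
  \label{prop:unique}
  A homomorphism $\theta\colon\pgo(\aqp)\to\pgo(\aqp')$ has at most one
  lift.
\end{prop}

\begin{proof}
  Extending scalars, we may assume $\aqp=\Ad(q)$ with $q$ hyperbolic.
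  For $a\in A$, put $\xi=1+\varepsilon c(a)$ and
  $g=1+\varepsilon(a-\sigma(a))$, where $\varepsilon^2=0$. By
  \eqref{eq:commutator} we have $\xi x\xi^{-1}=g(x)$ for $x\in V$, so $g$
  is an isometry and $C(\Int(g))=\Int(\xi)$. Now \eqref{eq:inner} gives
  $\theta(\ad_{a-\sigma(a)})=\ad_{\varphi(c(a))}$ for every lift
  $\varphi$. The values of two lifts on $c(a)$ therefore differ by a
  scalar. If $c(a)^2=0$, both values are nilpotent and this scalar is
  zero.

  It remains to see that the elements of $c(A)$ with square zero generate
  $C_0(q)$. Take a basis of $V$ made of four mutually orthogonal
  hyperbolic pairs. Given basis vectors $x$ and $y$, choose a pair $u$,
  $v$ containing neither. Then
  \[
    xy=x(uv+vu)y=(xu)(vy)+(xv)(uy),
  \]
  and the four factors on the right have square zero.
\end{proof}

\section{Trialities of quadratic spaces}
\label{sec:trialities}

This section deals with split algebras. We show that the isomorphisms
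$\Clqp(\aqp_1)\to\aqp_2\times\aqp_3$ between them come from trilinear
forms whose axioms do not favor any of the three indices. From now on,
$(i,j,k)$ denotes an arbitrary permutation of $(1,2,3)$. The arguments of
a trilinear form may be written in any order, each being recognized by
the space in which it lies.

\subsection{The six Clifford relations}
\label{subsec:six}

Let $(V_i,q_i)$, $i=1$, $2$, $3$, be quadratic spaces of dimension~$8$,
and let $\Ad(q_i)=(\End V_i,\sigma_i,\strf_i)$. We write $q$ for the
orthogonal sum of the $q_i$ and $b$ for its polar form. A trilinear form
$t$ on $V_1\times V_2\times V_3$ defines products $u*v=v*u\in V_k$, for
$u\in V_i$ and $v\in V_j$, by
\[
  b(u*v,w)=t(u,v,w)\qquad\text{for all $w\in V_k$.}
\]
For $u\in V_i$, let $L_u$ be multiplication by $u$ on $V_j\oplus V_k$.
This operator exchanges the two summands, and it is self-adjoint because
$b(L_uv,w)=t(u,v,w)=b(v,L_uw)$.

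\begin{definition}
  The form $t$ is a \emph{triality} if the six relations
  \begin{equation}
    u*(u*v)=q(u)\,v\qquad\text{for all $u\in V_i$, $v\in V_j$}
    \tag{$E_{ij}$}
  \end{equation}
  hold, one for each ordered pair $i\neq j$.
\end{definition}

\begin{lemma}
  \label{lem:six}
  Let $t$ be any trilinear form on $V_1\times V_2\times V_3$.
  \begin{enumerate}
  \item[(a)] $(E_{ij})$ is equivalent to $(E_{ik})$.
  \item[(b)] $(E_{ji})$ is equivalent to
    \[
      \Trd\bigl(L_uL_{u'}\rvert_{V_j}\circ s\bigr)=b(u,u')\,\strf_j(s)
      \qquad\text{for all $u$, $u'\in V_i$ and $s\in\Sym(\sigma_j)$.}
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The two blocks $V_j\to V_k$ and $V_k\to V_j$ of $L_u$ are square
  matrices $P$ and $Q$ whose entries are linear forms in $u$. As a
  quadratic form is determined by its values, the two relations are the
  polynomial identities $QP=q_i\Id$ and $PQ=q_i\Id$. They are equivalent
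  because $q_i$ is invertible in the field of rational functions on $V_i$.

  (b) It is enough to consider $s=v\otimes v$ with $v\in V_j$. The right
  side is then $b(u',q(v)u)$, and the left side is
  \[
    b\bigl(u*(u'*v),v\bigr)=b(u'*v,u*v)=b\bigl(u',v*(v*u)\bigr).
    \qedhere
  \]
\end{proof}

\subsection{Clifford isomorphisms of split algebras}
\label{subsec:splitiso}

\begin{prop}
  \label{prop:Cliffmap}
  If $t$ is a triality, then $u\mapsto L_u$ extends to an isomorphism
  $C(q_i)\iso\End(V_j\oplus V_k)$. Its restriction to the even part is an
  isomorphism of algebras with quadratic pair
  \[
    (\varphi^t_{ij},\varphi^t_{ik})\colon
    \Clqp\bigl(\Ad(q_i)\bigr)\iso\Ad(q_j)\times\Ad(q_k),
    \qquad \varphi^t_{ij}(uu')=L_uL_{u'}\rvert_{V_j}.
  \]
\end{prop}

\begin{proof}
  By $(E_{ij})$ and $(E_{ik})$ we have $L_u^2=q(u)\Id$, so
  $u\mapsto L_u$ extends to an algebra homomorphism. It is bijective
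  because $C(q_i)$ is simple and both algebras have dimension~$256$. It
  maps $C_0(q_i)$ into $\End V_j\times\End V_k$, hence onto it. It carries
  $\tau$ to the adjoint involution of $b$, since each $L_u$ is
  self-adjoint. Finally, by Lemma~\ref{lem:six}(b), the relations
  $(E_{ji})$ and $(E_{ki})$ say that the two components satisfy
  \eqref{eq:semitrace}.
\end{proof}

\begin{prop}
  \label{prop:split}
  Let $\varphi\colon\Clqp(\aqp_1)\iso\aqp_2\times\aqp_3$ be an isomorphism
  of algebras with quadratic pair, where the $\aqp_i$ are split of
  degree~$8$. Then there are presentations $\aqp_i=\Ad(q_i)$ and a
  triality $t$ such that $\varphi=(\varphi^t_{12},\varphi^t_{13})$.
\end{prop}

\begin{proof}
  Choose presentations $\aqp_i=\Ad(q_i)$. Put $C=C(q_1)$,
  $e_2=\varphi^{-1}(1,0)$ and $e_3=\varphi^{-1}(0,1)$. We have
  $xe_2=e_3x$ for $x\in V_1$, so $e_jCe_j=e_jC_0(q_1)\simeq\End V_j$ for
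  $j=2$, $3$. Hence the central simple algebra $C$ is split, say
  $C=\End M$. By the Skolem--Noether theorem we may identify $e_jM$ with
  $V_j$ in such a way that $\varphi$ is restriction to the summands of
  $M=V_2\oplus V_3$. The vectors of $V_1$ exchange these summands.

  The involution $\tau$ is adjoint to a nonsingular bilinear form $B$ on
  $M$. It fixes $e_2$ and $e_3$, so $V_2$ and $V_3$ are orthogonal for $B$.
  The restriction of $B$ to $V_j$ has adjoint involution $\sigma_j$, so it
  is a multiple of the polar form of $q_j$. After scaling $q_2$ and $q_3$
  we thus have $B=b\rvert_M$. Define
  \[
    t(x,y,z)=b\bigl(x(y),z\bigr)=b\bigl(y,x(z)\bigr)
    \qquad\text{for $x\in V_1$, $y\in V_2$, $z\in V_3$;}
  \]
  the two expressions agree because $\tau(x)=x$. Then $x$ acts on $M$ as
  $L_x$. The equation $x^2=q_1(x)$ gives $(E_{12})$ and $(E_{13})$. Since
  both components of $\varphi$ satisfy \eqref{eq:semitrace},
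  Lemma~\ref{lem:six}(b) gives $(E_{21})$ and $(E_{31})$.
  Lemma~\ref{lem:six}(a) then gives $(E_{23})$ and $(E_{32})$.
\end{proof}

\begin{remark}
  \label{rem:compositions}
  The starting point of \cite{BT} is a \emph{composition}, that is, a
  bilinear map $*\colon V_1\times V_2\to V_3$ with $q(x*y)=q(x)q(y)$. For
  comparison, let us check that $t(x,y,z)=b(x*y,z)$ is then a triality.
  Polarizing in $y$ and in $x$ gives $(E_{12})$ and $(E_{21})$. If
  $q(x)\neq0$, every $z\in V_3$ is of the form $x*y$, whence
  $q(x*z)=q(x)^2q(y)=q(x)q(z)$. By density over an infinite extension
  field, $q(x*z)=q(x)q(z)$ for all $x$, and polarizing in $x$ gives
  $(E_{31})$. Lemma~\ref{lem:six}(a) does the rest. The derived
  compositions of \cite{BT} are the other two products defined by $t$, and
  the Clifford maps attached there to the three compositions are the
  $\varphi^t_{ij}$.
\end{remark}

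\section{Trialitarian triples}
\label{sec:triples}

A \emph{trialitarian triple} $\TT=(\aqp_1,\aqp_2,\aqp_3,\varphi_1)$
consists of central simple $F$-algebras with quadratic pair
$\aqp_i=(A_i,\sigma_i,\strf_i)$ of degree~$8$ and an isomorphism of
algebras with quadratic pair
\[
  \varphi_1=(\varphi_{12},\varphi_{13})\colon
  \Clqp(\aqp_1)\iso\aqp_2\times\aqp_3.
\]
An \emph{isomorphism} $\TT_R\to\widetilde\TT_R$ is a triple of
isomorphisms $\gamma_i\colon(\aqp_i)_R\to(\widetilde\aqp_i)_R$ such that
\[
  \widetilde\varphi_1\circ C(\gamma_1)
  =(\gamma_2\times\gamma_3)\circ\varphi_1.
\]
We write $\BAut(\TT)$ for the automorphism group scheme of $\TT$. The
trilinear form of $\TT$ is defined in \S\ref{subsec:form}. It yields the
derived triples and the main theorem in \S\ref{subsec:derived}, and the
isomorphisms of spin groups in \S\ref{subsec:triso}.

\subsection{The trilinear form of a triple}
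\label{subsec:form}

\begin{definition}
  The \emph{trilinear form} of $\TT$ is the map
  $T\colon A_1\times A_2\times A_3\to F$ given by
  \begin{equation}
    \label{eq:defT}
    T(a_1,a_2,a_3)=\bigl\langle
    \varphi_{13}\bigl(a_1\diamond\varphi_1^{-1}(a_2,0)\bigr),\,a_3
    \bigr\rangle.
  \end{equation}
\end{definition}

By Lemma~\ref{lem:sandwich}, this construction commutes with scalar
extension. In the next statement $1_k$ is the unit element of $A_k$.

\begin{lemma}
  \label{lem:square}
  Suppose $\aqp_i=\Ad(q_i)$ and
  $\varphi_1=(\varphi^t_{12},\varphi^t_{13})$ for a triality $t$. Then
  \begin{equation}
    \label{eq:square}
    T(x\otimes x',\,y\otimes y',\,z\otimes z')=t(x,y,z)\,t(x',y',z')
  \end{equation}
  for $x,x'\in V_1$, $y,y'\in V_2$ and $z,z'\in V_3$. Moreover
  $\langle\varphi^t_{ij}(c(a_i)),a_j\rangle=T(a_i,a_j,1_k)$ for all
  $a_i\in A_i$ and $a_j\in A_j$.
\end{lemma}

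\begin{proof}
  Identify $C(q_1)$ with $\End(V_2\oplus V_3)$. Then
  $\xi=\varphi_1^{-1}(y\otimes y',0)$ is the operator
  $m\mapsto b(y',m)y$, and $(x\otimes x')\diamond\xi=L_x\xi L_{x'}$ is the
  operator $m\mapsto b(x'*y',m)\,x*y$. Its component in $A_3$ is
  $(x*y)\otimes(x'*y')$, so \eqref{eq:square} follows from
  \eqref{eq:pairing}.

  For $u,u'\in V_i$ and $v,v'\in V_j$, we get from \eqref{eq:square} by
  linearity that
  \[
    T(u\otimes u',\,v\otimes v',\,a_k)
    =\langle(u*v)\otimes(u'*v'),\,a_k\rangle
    \qquad\text{for all $a_k\in A_k$.}
  \]
  For $a_k=1_k$ the right side is
  $b(u*v,u'*v')=b(v,L_uL_{u'}v')
  =\langle\varphi^t_{ij}(uu'),\,v\otimes v'\rangle$.
\end{proof}

\subsection{Derived triples}
\label{subsec:derived}

\begin{thm}
  \label{thm:perm}
  Let $\TT$ be a trialitarian triple with trilinear form $T$. For each
  ordered pair $i\neq j$ there is a unique $F$-algebra homomorphism
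  $\varphi_{ij}\colon C(\aqp_i)\to A_j$ such that
  \begin{equation}
    \label{eq:phiij}
    \bigl\langle\varphi_{ij}(c(a_i)),\,a_j\bigr\rangle=T(a_i,a_j,1_k)
    \qquad\text{for all $a_i\in A_i$, $a_j\in A_j$,}
  \end{equation}
  and for $i=1$ it is the given one. For each permutation $(i,j,k)$,
  \[
    \TT_{ijk}=\bigl(\aqp_i,\aqp_j,\aqp_k,(\varphi_{ij},\varphi_{ik})\bigr)
  \]
  is a trialitarian triple, and its trilinear form is $T$ with the
  arguments taken in the order $i$, $j$, $k$.
\end{thm}

\begin{proof}
  Equation~\eqref{eq:phiij} defines an $F$-linear map
  $\kappa_{ij}\colon A_i\to A_j$, which must be $\varphi_{ij}\circ c$.
  Since $c(A_i)$ generates $C(\aqp_i)$, uniqueness follows.

  Let $K$ be a field that splits the three algebras. By
  Proposition~\ref{prop:split}, $\TT_K$ comes from a triality $t$ over
  $K$, and Lemma~\ref{lem:square} shows that
  $\varphi^t_{ij}\circ c=(\kappa_{ij})_K$. Hence $\varphi^t_{ij}$ maps
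  the generators $c(A_i)$, and so all of $C(\aqp_i)$, into $A_j$. Let
  $\varphi_{ij}$ be its restriction; for $i=1$ this is the given map. The
  remaining claims may be checked over $K$. There $\TT_{ijk}$ is the
  triple that Proposition~\ref{prop:Cliffmap} attaches to $t$ with the
  spaces in the order $i$, $j$, $k$, and its trilinear form is $T$ by
  \eqref{eq:square}.
\end{proof}

\begin{definition}
  The \emph{derived triples} of $\TT$ are $\partial\TT=\TT_{231}$ and
  $\partial^2\TT=\TT_{312}$.
\end{definition}

All the triples $\TT_{ijk}$ have the same form $T$, hence the same six
maps $\varphi_{ij}$. It follows that
$\partial(\partial\TT)=\partial^2\TT$ and $\partial(\partial^2\TT)=\TT$.
If $\TT$ comes from a composition, then
$\varphi_{ij}=\varphi^t_{ij}$, so $\partial\TT$ comes from the derived
composition by Remark~\ref{rem:compositions}.

\begin{corol}
  \label{cor:iso}
  Let $\TT$ and $\widetilde\TT$ have trilinear forms $T$ and
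  $\widetilde T$. Three isomorphisms
  $\gamma_i\colon(\aqp_i)_R\to(\widetilde\aqp_i)_R$ form an isomorphism
  $\TT_R\to\widetilde\TT_R$ if and only if
  $\widetilde T\circ(\gamma_1\times\gamma_2\times\gamma_3)=T$ over $R$.
  Consequently, this happens if and only if
  $(\gamma_i,\gamma_j,\gamma_k)$ is an isomorphism
  $(\TT_{ijk})_R\to(\widetilde\TT_{ijk})_R$.
\end{corol}

\begin{proof}
  The $\gamma_i$ preserve unit elements, the forms $\langle\ ,\ \rangle$
  and the sandwich products. Apart from these, \eqref{eq:defT} uses only
  $\varphi_1$ to compute $T$, and \eqref{eq:phiij} uses only $T$ to
  compute $\varphi_1$. This proves the first assertion. The second follows
  because $\TT_{ijk}$ also has the form $T$.
\end{proof}

\begin{corol}
  \label{cor:PGO}
  For each $i$, projection to the $i$-th component is an isomorphism of
  group schemes $\pi_i\colon\BAut(\TT)\iso\BPGO^+(\aqp_i)$, and
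  $\overline\varphi_{ij}=\pi_j\circ\pi_i^{-1}$.
\end{corol}

\begin{proof}
  By Corollary~\ref{cor:iso}, automorphisms $\gamma_1$, $\gamma_2$,
  $\gamma_3$ form a point of $\BAut(\TT)(R)$ exactly when the isomorphism
  $(\varphi_{ij},\varphi_{ik})$ carries $C(\gamma_i)$ to
  $\gamma_j\times\gamma_k$. By \eqref{eq:phibar}, this means that
  $\gamma_i\in\BPGO^+(\aqp_i)(R)$,
  $\gamma_j=\overline\varphi_{ij}(\gamma_i)$ and
  $\gamma_k=\overline\varphi_{ik}(\gamma_i)$.
\end{proof}

We can now prove the theorem of Barry and Tignol \cite[Th.~3.14]{BT}, with
the lifts made explicit.

\begin{thm}
  \label{thm:main}
  Let $\TT$ be a trialitarian triple over any field. The homomorphisms
  $\theta_+\colon\pgo(\aqp_1)\to\pgo(\aqp_2)$ and
  $\theta_-\colon\pgo(\aqp_1)\to\pgo(\aqp_3)$ induced by $\varphi_{12}$
  and $\varphi_{13}$ are bijective. The four maps
  \[
    \theta_-\circ\theta_+^{-1},\qquad \theta_+^{-1},\qquad
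    \theta_-^{-1},\qquad \theta_+\circ\theta_-^{-1}
  \]
  are liftable, and their unique lifts are, in this order, the maps
  $\varphi_{23}$, $\varphi_{21}$, $\varphi_{31}$, $\varphi_{32}$ of
  \eqref{eq:phiij}. The first two have opposite signs, and so do the last
  two.
\end{thm}

\begin{proof}
  By Corollary~\ref{cor:PGO}, $\varphi_{ij}$ induces the isomorphism
  $d\pi_j\circ(d\pi_i)^{-1}$. In particular
  $\theta_+=d\pi_2\circ(d\pi_1)^{-1}$ and
  $\theta_-=d\pi_3\circ(d\pi_1)^{-1}$, so the four maps listed are induced
  by $\varphi_{23}$, $\varphi_{21}$, $\varphi_{31}$ and $\varphi_{32}$.
  The lifts are unique by Proposition~\ref{prop:unique}. The signs are
  opposite because $(\varphi_{23},\varphi_{21})$ and
  $(\varphi_{31},\varphi_{32})$ are bijective, by Theorem~\ref{thm:perm}.
\end{proof}

Since the derived triples of \cite[Def.~3.17]{BT} are defined by these
lifts, they are our $\partial\TT$ and $\partial^2\TT$.

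\subsection{Trialitarian isomorphisms of spin groups}
\label{subsec:triso}

Corollary~\ref{cor:PGO} identifies each adjoint group with the stabilizer
of $T$ for the action by automorphisms. The spin groups arise in the same
way from the action by left multiplication. Let $\BOrth(\TT)$ be the group
scheme whose $R$-points are the triples $(g_1,g_2,g_3)$ with
$g_i\in(A_i)_R$, $\sigma_i(g_i)g_i=1$ and
\[
  T(g_1a_1,g_2a_2,g_3a_3)=T(a_1,a_2,a_3)
  \qquad\text{for all $a_i\in(A_i)_R$.}
\]

\begin{thm}
  \label{thm:spin}
  For each $i$ there is an isomorphism of group schemes
  $\psi_i\colon\BSpin(\aqp_i)\iso\BOrth(\TT)$ that sends $\xi$ to the
  triple with
  \[
    g_i=\chi(\xi),\qquad g_j=\varphi_{ij}(\xi),\qquad
    g_k=\varphi_{ik}(\xi).
  \]
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:perm} we may assume $i=1$. The formula defines a
  morphism to the product of the unit groups of the three algebras, and
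  the claim may be checked over an extension field. So we may assume that
  $\TT$ comes from a triality $t$, and identify $C(q_1)$ with
  $\End(V_2\oplus V_3)$.

  Let $(g_1,g_2,g_3)$ be any triple over $R$ with $\sigma_i(g_i)g_i=1$ for
  all $i$, as are the values of $\psi_1$. Put
  $\xi=\varphi_1^{-1}(g_2,g_3)$, so that $\tau(\xi)\xi=1$. Since $t$ takes
  the value $1$, equation~\eqref{eq:square} shows that the triple lies in
  $\BOrth(\TT)(R)$ if and only if
  $t(g_1(x),g_2(y),g_3(z))=t(x,y,z)$ for all $x$, $y$, $z$, that is,
  \[
    b\bigl(\xi^{-1}L_{g_1(x)}\xi(y),\,z\bigr)=b\bigl(L_x(y),\,z\bigr).
  \]
  The operators $\xi^{-1}L_{g_1(x)}\xi$ and $L_x$ are self-adjoint and
  exchange the two summands, so the condition says that they are equal.
  In other words, $\xi x\xi^{-1}=g_1(x)$ for all $x\in(V_1)_R$. By
  \eqref{eq:spin}, this holds exactly when $\xi\in\BSpin(\aqp_1)(R)$ and
  $g_1=\chi(\xi)$.
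\end{proof}

\begin{corol}
  \label{cor:triso}
  The isomorphisms
  \[
    \Sigma_{ij}=\psi_j^{-1}\circ\psi_i\colon
    \BSpin(\aqp_i)\iso\BSpin(\aqp_j),\qquad
    \overline\varphi_{ij}\colon\BPGO^+(\aqp_i)\iso\BPGO^+(\aqp_j)
  \]
  satisfy
  \[
    \Sigma_{31}\circ\Sigma_{23}\circ\Sigma_{12}=\Id,\qquad
    \overline\varphi_{31}\circ\overline\varphi_{23}\circ
    \overline\varphi_{12}=\Id,\qquad
    \chi'\circ\Sigma_{ij}=\overline\varphi_{ij}\circ\chi'.
  \]
  Explicitly, $\Sigma_{ij}(\xi)$ is the element of $C(\aqp_j)_R$ with
  image $\bigl(\varphi_{ik}(\xi),\chi(\xi)\bigr)$ under
  $(\varphi_{jk},\varphi_{ji})$. In these coordinates, and with
  $(\varphi_{ij},\varphi_{ik})$ as coordinates on $C(\aqp_i)_R$, it acts on
  the center by
  \[
    (\alpha,\beta)\mapsto(\beta,\alpha\beta)
    \qquad\text{for $\alpha,\beta\in R$ with $\alpha^2=\beta^2=1$.}
  \]
\end{corol}

\begin{proof}
  The first two equations are immediate from the definition and
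  Corollary~\ref{cor:PGO}. Comparing the components of
  $\psi_j(\Sigma_{ij}(\xi))=\psi_i(\xi)$ gives the explicit description,
  and also $\chi(\Sigma_{ij}(\xi))=\varphi_{ij}(\xi)$. The third equation
  then follows from \eqref{eq:inner}, since $C(\chi'(\xi))=\Int(\xi)$.
  Finally, for $\xi=(\alpha,\beta)$ we have
  $\chi(\xi)=\xi\,\iota(\xi)^{-1}=\alpha\beta$.
\end{proof}

The maps $\Sigma_{12}$ and $\overline\varphi_{12}$ are the trialitarian
isomorphisms $\Sigma_\TT$ and $\Theta_\TT$ of \cite[\S3.4]{BT}, which are
obtained there by shifting the components of the same triples
$\psi_1(\xi)$ and $\pi_1^{-1}(\gamma)$.

\end{document}
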